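\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Np}{\mathcal N_p}
\newcommand{\Cp}{\mathcal C_p}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[Area Laws for Gutzwiller-Projected States]{Defect Estimates and Area Laws for Gutzwiller-Projected States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the entanglement of the spin states obtained by Gutzwiller projection of a Slater determinant. First, we show that lattice symmetry alone bounds the probability of any pattern of charge defects by the probability of having no defect, at a cost which on a torus does not depend on the volume. Next, we deduce that the projection of a gapped Slater determinant, translation invariant up to gauge, obeys the area law for every region and every R\'enyi index, in any dimension. This includes the $SU(q)$ chiral spin liquid wave functions on the square and triangular lattices. We also prove the area law for large rectangles in the projected $\pi$-flux Dirac state, and a bound $L^{d-1}\log^2L$ for projected Fermi seas. Finally, we show that the projection of a symmetric Slater determinant never vanishes and amplifies errors at most polynomially, which gives tensor network approximations of polynomial bond dimension in the gapped case. The method is to average the defects over the symmetry group, controlling each step by the real stability of the generating polynomial.
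\end{abstract}
\maketitle

\section{Introduction}
\subsection{The setting.}
Let $\Lambda$ be a set of $N\geq2$ sites, and fix integers $1\leq m<q$. Each site carries $q$ fermionic modes, so the set of modes is $I=\Lambda\times\{1,\ldots,q\}$. We write $c_u^\dagger,c_u$ for the creation and annihilation operators on the Fock space over $\ell^2(I)$, and $n_x$ for the number of particles at the site $x$. Let $P$ be an orthogonal projection on $\ell^2(I)$ of rank $mN$, and let $\Phi$ be the normalized Slater determinant filling $\Ran P$.

For $\delta\in\Z^\Lambda$, let $\Pi_\delta$ project onto the states with $n_x=m+\delta_x$ for all $x$. We call $\delta$ a pattern of {\it charge defects}. With $\Pi=\Pi_0$, set
\begin{equation}
Z(\delta)=\|\Pi_\delta\Phi\|^2,\qquad \Psi=\frac{\Pi\Phi}{\|\Pi\Phi\|}.
\end{equation}
The vector $\Psi$ is the {\it Gutzwiller projection} of $\Phi$. For $q=2$ and $m=1$ it is a state of $N$ spins $1/2$, and in general it is a state of $SU(q)$ spins. These are among the standard trial wave functions for quantum spin liquids \cite{G89,W02}.

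Given $A\subset\Lambda$, order the modes so that those of $A$ come first. The Fock space is then a tensor product of the Fock spaces of $A$ and $A^c$. If $\lambda_i$ are the squared Schmidt coefficients of $\Psi$, the R\'enyi entanglement entropy is
$$
S_\alpha(A)=\frac1{1-\alpha}\log\sum_i\lambda_i^\alpha,\qquad\alpha>0,
$$
with the von Neumann entropy at $\alpha=1$. An {\it area law} bounds $S_\alpha(A)$ by a multiple of the size of the boundary of $A$.

The entanglement of $\Phi$ can be read off from $P$. We address the question of whether $\Psi$ inherits the area law from $\Phi$. The obstacle is that $Z(0)$ is typically exponentially small in the volume. Components of $\Phi$ that are invisible to every estimate of surface order could therefore dominate after projection, and Remark~\ref{r.counter} shows that this can really happen.

We will see that lattice symmetry prevents it. Call a permutation $\tau$ of $\Lambda$ a {\it symmetry} if $Z(\delta\circ\tau)=Z(\delta)$ for all $\delta$. This is the case whenever $P$ is invariant under $\tau$ up to a gauge transformation, as it is for the symmetric ans\"atze of \cite{W02}. We will assume one of the following, the second being the stronger:
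\begin{gather}
\text{the symmetries act transitively on }\Lambda,\tag{A1}\label{A1}\\
\Lambda=(\Z/L\Z)^d\text{ with }L\geq3,\text{ and every translation is a symmetry.}\tag{A2}\label{A2}
\end{gather}
Condition \eqref{A2} covers the square, triangular and cubic lattices, with or without magnetic flux. Condition \eqref{A1} also covers the honeycomb and kagome lattices. On the torus, $|x-y|$ is the graph distance and $\partial A$ is the set of edges joining $A$ to $A^c$.

\subsection{A model computation.}\label{s.model}
Take $q=2$ and $m=1$, and let $\delta=\1_x-\1_y$ consist of one doubly occupied site and one empty site. The generating polynomial of the occupation numbers,
\begin{equation}\label{e.gen}
\mathsf p(z)=\sum_{\delta'}Z(\delta')\prod_{t\in\Lambda}z_t^{m+\delta'_t},
\end{equation}
has no zeros when all variables lie in the upper half-plane. This property survives when we extract the coefficient of $z_t$ for each $t\neq x,y$, unless the result vanishes identically. What remains is
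$$
Z(\delta)z_x^2+Z(0)z_xz_y+Z(-\delta)z_y^2,
$$
which must therefore have a nonnegative discriminant. If some symmetry exchanges $x$ and $y$, we obtain
\begin{equation}\label{e.model}
Z(\delta)=\sqrt{Z(\delta)Z(-\delta)}\leq\tfrac12Z(0).
\end{equation}
Thus $\|\Pi c_u^\dagger c_v\Phi\|\leq\|\Pi\Phi\|$ for modes $u,v$ at $x,y$. A small hopping perturbation of $\Phi$ stays small {\it relative to} $\Pi\Phi$, however small $Z(0)$ may be.

In \eqref{e.model} we compared a defect pattern with its average under a symmetry, and the average was zero. An area law requires patterns with about $|\partial A|$ defects, which no single symmetry cancels. We will instead average repeatedly, spreading each charge over larger and larger regions until opposite charges annihilate. For this we need (1) an extension of $Z$ to fractional charges, and (2) a version of \eqref{e.model} whose loss is governed by the charge that remains, and not by the number of sites over which it is spread. Both are provided in Section~\ref{s.defect}.

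\subsection{Charge defects.}
Our basic estimate makes no assumption on the decay of $P$.

\begin{theorem}[Defect bound]\label{t.defect}
Let $\delta=\sum_{i=1}^r(\1_{x_i}-\1_{y_i})$. Under \eqref{A1} we have $Z(0)>0$ and
\begin{equation}\label{e.defect1}
Z(\delta)\leq(32N)^{6qr}Z(0).
\end{equation}
Under \eqref{A2} we have
\begin{equation}\label{e.defect2}
Z(\delta)\leq Z(0)\prod_{i=1}^r\big(8+8|x_i-y_i|\big)^{6qd}.
\end{equation}
\end{theorem}

For $q=2$, defect weights were recently studied by Petrica \cite{P26}, who proves a Lee--Yang theorem for them under the assumption $Z(0)>0$ and bounds them in terms of the zero nearest to the origin. He also shows that for spin-conserving Chern bands this zero approaches the origin as the volume grows. What we need from \eqref{e.defect2} is its uniformity in the volume.

The proof draws on several known ideas. The stability of determinantal measures is part of the theory of Borcea, Br\"and\'en and Liggett \cite{BBL09}. Our extension of $Z$ is a damped form of the capacity of Gurvits \cite{G08}, and we estimate it one variable at a time as he does; see also \cite{GL18}. Kenyon, Randall and Sinclair \cite{KRS96} used transitive symmetry to compare near-perfect with perfect matchings, and \eqref{e.defect1} is a determinantal relative of their bound. Smearing excess charge and iterating over scales is also how overcrowding of the Coulomb gas is bounded in \cite{T22}, with superharmonicity in the role that stability has here.

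\subsection{Area laws for gapped states.}
Zhang, Grover and Vishwanath computed $S_2$ for a projected Chern insulator by Monte Carlo, and extracted the topological entanglement entropy as the correction to an area law \cite{ZGV11b}; see \cite{GZV13} for a review. We know of no earlier proof of that area law. The general theorems of Hastings in one dimension \cite{H07} and of OpenAI in two dimensions \cite{O26} concern unique gapped ground states of finite-range Hamiltonians, and $\Psi$ is in general not known to be one.

We say that a matrix $X$ on the torus has {\it rapid decay} if
\begin{equation}\label{e.decay}
|X_{uv}|\leq C_s(1+|u-v|)^{-s}\qquad\text{for all }s\geq0\text{ and }u,v\in I,
\end{equation}
where the distance between two modes is that between their sites. The Fermi projection of a bounded, finite-range, gapped hopping matrix has rapid decay with constants independent of $L$ (Lemma~\ref{l.calc}).

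\begin{theorem}[Area law]\label{t.area}
Assume \eqref{A2}, and let $P$ have rapid decay. For every $\alpha>0$ and every $A\subset\Lambda$,
$$
S_\alpha(A)\leq C|\partial A|,
$$
where $C$ depends only on $\alpha$, $d$, $q$ and the constants in \eqref{e.decay}.
\end{theorem}

Neither the shape of $A$ nor the Chern number of $P$ is restricted. For example, fill an isolated lowest band of a hopping model with flux $2\pi/q$ per cell in each of the $q$ flavors, with $q$ dividing $L$. On the square and triangular lattices this gives the $SU(q)$ chiral spin liquid wave functions \cite{HG11,N16}, and Theorem~\ref{t.area} applies to them.

A second family of projected states is obtained by forcing $k$ identical copies of $\Phi$ to occupy the same modes. If $\Phi$ has amplitudes $\Phi(S)$ in the occupation basis, $S\subset I$, the result has amplitudes proportional to $\Phi(S)^k$. These are the lattice Laughlin states and their non-abelian generalizations \cite{ZGV11b,CT26}. Here H\"older's inequality replaces Theorem~\ref{t.defect}, and no symmetry is needed.

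\begin{theorem}\label{t.power}
Let $\Lambda=(\Z/L\Z)^d$, and let $P$ be a projection of any rank with rapid decay. The normalized state with amplitudes proportional to $\Phi(S)^k$ satisfies $S_\alpha(A)\leq Ck|\partial A|$ for all $A$, with $C$ as in Theorem~\ref{t.area}.
\end{theorem}

\begin{remark}\label{r.counter}
Theorem~\ref{t.area} is false if the symmetry assumption is dropped. Let $d=1$, $q=2$, and $A=\{1,\ldots,L/2\}$ with $L$ even. In both flavors, fill the orbitals $\1_x+e^{-L}\1_{1-x}$ for $x\in A$. Then $P$ has rapid decay and $\Phi$ is exponentially close to a product state. But $\Psi$ is a product of singlets on the pairs $\{x,1-x\}$, so $S_\alpha(A)=\frac L2\log2$ while $|\partial A|=2$.
\end{remark}

\subsection{Fermi seas and Dirac states.}
A free Fermi sea has entropy of order $L^{d-1}\log L$ \cite{W06,GK06}. The simulations of \cite{ZGV11a} indicate $L\log L$ growth for the projected Fermi sea on the triangular lattice, and an area law for the projected $\pi$-flux state on the square lattice. We prove the corresponding upper bounds, up to one logarithm in the first case.

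Let $h$ be a Hermitian matrix on $\ell^2(I)$ such that
\begin{equation}\label{e.h}
\|h\|\leq1,\qquad\1_{(-\infty,0)}(h)\leq P\leq\1_{(-\infty,0]}(h).
\end{equation}
Let $\nu(\gamma)$ count the eigenvalues of $h$ in $(-\gamma,\gamma)$ with multiplicity. Let $b(A)$ be the number of sites of $A$ joined to $A^c$ by a nonzero entry of $h$.

\begin{theorem}\label{t.gapless}
Assume \eqref{A1} and \eqref{e.h}. For all $\alpha>0$, $A\subset\Lambda$ and $0<\gamma\leq1/2$,
$$
S_\alpha(A)\leq C\big(b(A)\log(1/\gamma)\log N+\nu(\gamma)+1\big),
$$
where $C$ depends only on $\alpha$ and $q$.
\end{theorem}

\begin{corollary}
Let $\Phi$ be a Fermi sea of plane waves for nearest-neighbor hopping on the hypercubic or triangular torus. Then $S_\alpha(A)\leq CL^{d-1}\log^2L$ for every box $A$.
\end{corollary}
\begin{proof}
Let $h$ be the hopping matrix minus the Fermi energy, rescaled by a constant. On each line of allowed momenta in the first direction, the dispersion is $a\cos(k_1+\varphi)$ plus a constant, with $|a|\geq c/L$ on all but at most one line. Each line with $|a|\geq c/L$ contributes $O(1)$ to $\nu(L^{-3})$. Hence $\nu(L^{-3})\leq CL^{d-1}$, and we take $\gamma=L^{-3}$.
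\end{proof}

For Dirac points on a bipartite lattice the logarithms can be removed. We call $h$ {\it bipartite} if $I=I_+\sqcup I_-$ and $h_{uv}=0$ whenever $u$ and $v$ lie in the same class.

\begin{theorem}\label{t.dirac}
Assume \eqref{A2} with $d=2$, and \eqref{e.h}. Suppose that $h$ is bipartite, has finite range, and satisfies
\begin{equation}\label{e.dos}
\big(\1_{[-t,t]}(h)\big)_{uu}\leq C_0t^2\qquad\text{for all }t>0,\ u\in I.
\end{equation}
Then for all $\alpha,\eta>0$ and every rectangle $A$ we have $S_\alpha(A)\leq C(|\partial A|+L^\eta)$. The constant depends only on $\alpha,\eta,q,C_0$ and the range of $h$.
\end{theorem}

This is an area law as soon as $|\partial A|\geq L^\eta$. The $\pi$-flux model has energies proportional to $\pm(\cos^2k_1+\cos^2k_2)^{1/2}$, and the left side of \eqref{e.dos} does not depend on $u$. It therefore satisfies \eqref{e.dos} for even $L$ and any periodic or antiperiodic boundary conditions without zero modes.

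\begin{remark}
We prove upper bounds only, and we do not treat states with BCS pairing. For a general gapped ansatz on the honeycomb or kagome lattice, only \eqref{A1} is available, and Theorem~\ref{t.gapless} gives the area law up to a factor $\log N$.
\end{remark}

\subsection{Stability and tensor networks.}
In computations one often approximates $\Phi$ by a Gaussian tensor network and projects afterwards \cite{LDT23}. A naive estimate divides the error by $Z(0)^{1/2}$. Cirac and Trivedi \cite{CT26} proved that the amplification is only polynomial for the power states of Theorem~\ref{t.power}. These include the case $q=2$ with one flavor the particle-hole partner of the other. They point out that their result does not cover other local constraints. Under \eqref{A1} we obtain it for all $q$ and $m$.

\begin{theorem}[Stability]\label{t.stable}
Let $P$ satisfy \eqref{A1}. Let $P'$ be an orthogonal projection of the same rank, not necessarily symmetric, with
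$$
\kappa:=(qN)^2(32N)^{3q}\|P'-P\|\leq\tfrac12.
$$
Then its Gutzwiller projection $\Psi'$ is well defined, and $\|\Psi'-\Psi\|\leq4\kappa$ for a suitable choice of phase.
\end{theorem}

\begin{corollary}
Assume \eqref{A1}. Suppose $\Phi$ is within $\varepsilon\leq cN^{-3q-2}$ of a normalized Slater determinant $\Phi'$ that is a projected entangled-pair state (PEPS) of bond dimension $D$. Then $\Psi$ is within $CN^{3q+2}\varepsilon$ of a PEPS of bond dimension $D$. Here $c$ and $C$ depend only on $q$.
\end{corollary}
\begin{proof}
The overlap $|\langle\Phi,\Phi'\rangle|$ is the product of the cosines of the principal angles between the two ranges. Hence $\|P-P'\|^2\leq1-|\langle\Phi,\Phi'\rangle|^2\leq\varepsilon^2$. Apply Theorem~\ref{t.stable}, and note that $\Pi$ acts site by site and so does not increase the bond dimension.
\end{proof}

For uniformly gapped finite-range $h$, Cirac and Trivedi construct such $\Phi'$ with $D$ polynomial in $N$ and $1/\varepsilon$ \cite{CT26}. The $SU(q)$ chiral spin liquid wave functions thus have PEPS approximations of polynomial bond dimension for every $q$.

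\subsection{Notation.}
Constants $C,c$ may vary between occurrences and depend only on the parameters named in the result being proved. We use the convention $0^0=1$. A set of sites is identified with the set of its modes, and $Q$ denotes multiplication by $\1_A$. Since $S_\alpha$ is non-increasing in $\alpha$, {\it we assume from now on that $\alpha\leq1/2$, and set $p=2\alpha\in(0,1]$.}

Depending on which half of Theorem~\ref{t.defect} is in use, we define
\begin{equation}\label{e.w}
w(u,v)=(32N)^{3q}\qquad\text{or}\qquad w(u,v)=(8+8|u-v|)^{3qd}.
\end{equation}
We call these the {\it constant weight} and the {\it torus weight}. For a matrix $X$, let
$$
\Np(X)=\sum_{u,v}\big(w(u,v)|X_{uv}|\big)^p,\qquad\Cp(X)=\max_v\sum_u\big(w(u,v)|X_{uv}|\big)^p.
$$
Because $p\leq1$ and $w(u,v)\leq w(u,t)w(t,v)$, we have
\begin{equation}\label{e.alg}
\Np(X+Y)\leq\Np(X)+\Np(Y),\qquad\Np(XY)\leq\Cp(X)\Np(Y).
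\end{equation}

\section{Defect Estimates}\label{s.defect}
This section contains the proof of Theorem~\ref{t.defect}. For $\theta\in[0,1]^\Lambda$ and $\xi\in\R^\Lambda$, define
\begin{equation}\label{e.cap}
\Capa(\theta,\xi)=\inf_{z\in(0,\infty)^\Lambda}\sum_\delta Z(\delta)\prod_x\theta_x^{\delta_x^2}z_x^{\delta_x-\xi_x},\qquad G(\xi)=\Capa(|\xi|\wedge1,\xi),
\end{equation}
where $|\xi|\wedge1$ is taken site by site. For $\theta\equiv1$ this is the usual capacity, which may exceed $Z(0)$ by a factor exponential in $N$ even at $\xi=0$. The damping in $G$ lets a site fluctuate only as much as its fractional charge requires.

The function $G$ is our extension of $Z$. For $\delta\in\Z^\Lambda$ and every symmetry $\tau$,
\begin{equation}\label{e.Gbasic}
Z(\delta)\leq G(\delta),\qquad\limsup_{\xi\to0}G(\xi)\leq Z(0),\qquad G(\xi\circ\tau)=G(\xi).
\end{equation}
The first statement follows by keeping a single term in \eqref{e.cap}, the second by choosing $z\equiv1$, and the third by relabeling the sites.

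\subsection{Stable polynomials.}
We call a polynomial {\it stable} if it vanishes identically or has no zero with all variables in the open upper half-plane $\mathbb H$. By Hurwitz's theorem, stability passes to limits of polynomials of bounded degree, and it is preserved by giving real values to some of the variables. A nonzero stable polynomial in one variable with real coefficients has only real roots.

The polynomial $\mathsf p$ of \eqref{e.gen} is stable. Indeed, let $W$ be a matrix whose columns are an orthonormal basis of $\Ran P$, and let $D_z$ multiply the modes at $x$ by $z_x$. The Cauchy--Binet formula gives $\mathsf p(z)=\det(W^*D_zW)$. For $z\in\mathbb H^\Lambda$, the matrix $W^*D_zW$ has positive definite imaginary part and is therefore invertible.

The damping also preserves stability. This is a multivariate form of a classical theorem of Laguerre (see \cite{BB09} for the general theory), and we include a proof.

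\begin{lemma}\label{l.damp}
Let $f$ be stable and of degree at most $q$ in the variable $z$, and let $\theta\in[0,1]$. Multiplying the coefficient of $z^j$ by $\theta^{(j-m)^2}$, for every $j$, gives a stable polynomial.
\end{lemma}
\begin{proof}
Assume $f\not\equiv0$ and fix the other variables in $\mathbb H$. Then $f$ is a nonzero multiple of $\prod_{i=1}^{q'}(z+a_i)$, with $q'\leq q$ and $\operatorname{Im}a_i\geq0$. For $s\geq0$,
$$
\frac{(1+sz\partial_z)f}f=1+s\sum_i\frac z{z+a_i},\qquad
\frac{(1+s(q-z\partial_z))f}f=1+s(q-q')+s\sum_i\frac{a_i}{z+a_i}.
$$
Let $z\in\mathbb H$ have argument $\varphi$. Each $z/(z+a_i)$ has argument in $(\varphi-\pi,\varphi)$. If $a_i\neq0$, the argument of $z+a_i$ lies in $(0,\pi)$ and between those of $z$ and $a_i$, so $a_i/(z+a_i)$ has argument in $(-\varphi,\pi-\varphi)$. Both ranges are open half-planes containing the positive reals, so neither displayed expression vanishes.

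The multipliers $1+sj$ and $1+s(q-j)$ thus preserve stability. For $0\leq t<1/q$, the multipliers $1\pm t(j-m)$ are positive multiples of these. Hence $(1-t^2(j-m)^2)^M$ preserves stability for every positive integer $M$. For $\theta>0$, take $t^2=M^{-1}\log(1/\theta)$ and let $M\to\infty$. The case $\theta=0$ follows by a further limit.
\end{proof}

The next lemma gives the cost of lowering $\theta$ at one site.

\begin{lemma}\label{l.one}
Let $\sum_{j=0}^qb_jz^j$ be stable with $b_j\geq0$, and put
$$
\mathsf c(\theta,s)=\inf_{z>0}\sum_jb_j\theta^{(j-m)^2}z^{j-m-s}.
$$
If $|s|\wedge1\leq\theta\leq1$, then $\mathsf c(\theta,s)\leq(1+q\theta)\,\mathsf c(|s|\wedge1,s)$.
\end{lemma}
\begin{proof}
There is nothing to prove if $|s|\geq1$. Replacing $(j,m,s,z)$ by $(q-j,q-m,-s,1/z)$ if necessary, we may assume $0\leq s<1$. Since the roots are real and nonpositive, the sequence $b_j$ is log-concave and its support is an interval. If the support is empty or lies strictly on one side of $m+s$, then $\mathsf c(\theta,s)=0$, as one sees by letting $z\to0$ or $z\to\infty$. We may therefore assume $b_m>0$, and also $b_{m+1}>0$ if $s>0$.

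By log-concavity there is $z_0>0$ with $b_jz_0^{j-m}\leq b_m$ for all $j$, and for $s>0$ we can take $z_0=b_m/b_{m+1}$. Then
$$
\mathsf c(\theta,s)\leq(1+q\theta)b_mz_0^{-s}.
$$
If $s=0$ we are done, since $\mathsf c(0,0)=b_m$. If $s>0$, we keep two terms and use the weighted arithmetic-geometric mean inequality:
\[
\mathsf c(s,s)\geq\inf_{z>0}\big((1-s)b_m+sb_{m+1}z\big)z^{-s}\geq b_m^{1-s}b_{m+1}^s=b_mz_0^{-s}.\qedhere
\]
\end{proof}

\subsection{Averaging over symmetries.}
We can now prove the general form of \eqref{e.model}.

\begin{proposition}\label{p.avg}
For every $\xi\in\R^\Lambda$ and every symmetry $\tau$,
$$
G(\xi)\leq e^{2q\|\xi\|_1}\,G\Big(\frac{\xi+\xi\circ\tau}2\Big).
$$
\end{proposition}
\begin{proof}
Put $\xi'=\xi\circ\tau$, $\bar\xi=(\xi+\xi')/2$, and $\theta=\max(|\xi|,|\xi'|)\wedge1$. For each $z$, the sum defining $\Capa(\theta,\bar\xi)$ is the geometric mean of the sums defining $\Capa(\theta,\xi)$ and $\Capa(\theta,\xi')$. As $\Capa$ is non-decreasing in $\theta$,
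$$
\Capa(\theta,\bar\xi)\geq\sqrt{G(\xi)G(\xi')}=G(\xi).
$$
We now lower $\theta_x$ to $|\bar\xi_x|\wedge1$, one site at a time. When treating $x$, apply the current damping to $\mathsf p$ in all the other variables and fix those variables at positive values. By Lemma~\ref{l.damp}, the result is a stable polynomial in $z_x$ with nonnegative coefficients. Apply Lemma~\ref{l.one} to the infimum over $z_x$, and then take the infimum over the other variables. This shows that $\Capa$ drops by a factor of at most $1+q\theta_x$. Altogether,
\[
\Capa(\theta,\bar\xi)\leq G(\bar\xi)\prod_x(1+q\theta_x)\leq e^{2q\|\xi\|_1}G(\bar\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.defect}]
Let $\xi_0=\delta$ and $\xi_{t+1}=(\xi_t+\xi_t\circ\tau_t)/2$, for symmetries $\tau_t$ to be chosen. The norms $\|\xi_t\|_1$ are non-increasing. If they are summable, Proposition~\ref{p.avg} and \eqref{e.Gbasic} give
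\begin{equation}\label{e.iter}
Z(\delta)\leq Z(0)\exp\Big(2q\sum_{t\geq0}\|\xi_t\|_1\Big).
\end{equation}

Assume \eqref{A1}. Since $\xi_t$ has sum zero, the average of $\xi_t\circ\tau$ over the group of symmetries vanishes. We can therefore choose $\tau_t$ with $\langle\xi_t,\xi_t\circ\tau_t\rangle\leq0$, so that $\|\xi_{t+1}\|_2^2\leq\frac12\|\xi_t\|_2^2$. Using $\|\xi_t\|_1\leq\sqrt N\|\xi_t\|_2$ and $\|\delta\|_2\leq\|\delta\|_1\leq2r$, we find
$$
\sum_t\|\xi_t\|_1\leq2r\sum_{t\geq0}\min\big(1,\sqrt{N2^{-t}}\big)\leq2r\log_2(32N).
$$
Since $4/\log2<6$, this proves \eqref{e.defect1}. Some $\delta$ has $Z(\delta)>0$, and it has sum zero because $\Phi$ has $mN$ particles. Thus \eqref{e.defect1} implies $Z(0)>0$.

Now assume \eqref{A2}. We average in rounds, using in round $j\geq0$ the $d$ translations by $2^je_1,\ldots,2^je_d$. At the start of round $j$ the pattern is $\delta*\mu_j$, where $\mu_j$ is the image on $\Lambda$ of the uniform probability measure on $\{0,\ldots,2^j-1\}^d$. A unit translation changes $\mu_j$ by at most $2^{1-j}$ in $\ell^1$. Discarding the pairs with $x_i=y_i$, we obtain
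$$
\sum_t\|\xi_t\|_1\leq d\sum_i\sum_{j\geq0}2\min\big(1,2^{-j}|x_i-y_i|\big)\leq2d\sum_i\log_2(8|x_i-y_i|).
$$
Inserting this in \eqref{e.iter} proves \eqref{e.defect2}.
\end{proof}

\section{Stability Estimates}
We now turn the defect bound into estimates on one-particle deformations of $\Phi$. This proves Theorem~\ref{t.stable} and reduces all our entropy bounds to statements about $P$ alone.

\subsection{Expansion in hopping terms.}
For a matrix $T$ on $\ell^2(I)$, define $\Gamma(T)$ on Fock space by $f_1\wedge\cdots\wedge f_k\mapsto Tf_1\wedge\cdots\wedge Tf_k$. For a set $E=\{(u_1,v_1),\ldots,(u_r,v_r)\}\subset I\times I$, put
$$
M_E=c^\dagger_{u_1}\cdots c^\dagger_{u_r}c_{v_r}\cdots c_{v_1},\qquad a_E(T)=\prod_{(u,v)\in E}(T-1)_{uv},\qquad w_E=\prod_{(u,v)\in E}w(u,v).
$$
The operator $M_E$ has norm at most one and does not depend on the order of the pairs. Writing $Tf_i=f_i+(T-1)f_i$ and expanding the wedge product gives
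\begin{equation}\label{e.expand}
\Gamma(T)=\sum_Ea_E(T)M_E.
\end{equation}
The coefficients satisfy
\begin{equation}\label{e.coef}
\sum_E\big(|a_E(T)|w_E\big)^p=\prod_{u,v}\Big(1+\big(w(u,v)|(T-1)_{uv}|\big)^p\Big)\leq e^{\Np(T-1)}.
\end{equation}
A product $M_EM_{E'}$ changes the occupation numbers by a fixed pattern $\delta$, with one term $\1_x-\1_y$ for each pair in $E$ and each pair in $E'$. Thus $\Pi M_EM_{E'}=M_EM_{E'}\Pi_{-\delta}$, and Theorem~\ref{t.defect} yields
\begin{equation}\label{e.hop}
\|\Pi M_EM_{E'}\Phi\|\leq w_Ew_{E'}\|\Pi\Phi\|.
\end{equation}
This holds with the constant weight under \eqref{A1}, and with the torus weight under \eqref{A2}.

\begin{proof}[Proof of Theorem~\ref{t.stable}]
The matrix $T=1+P'-P$ is invertible and maps $\Ran P$ onto $\Ran P'$. Hence $\Gamma(T)\Phi$ is a nonzero multiple of the Slater determinant of $P'$. With the constant weight we have $\mathcal N_1(T-1)\leq\kappa$. We use \eqref{e.expand}--\eqref{e.hop} with $p=1$ and separate the term $E=\varnothing$, which gives
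$$
\|\Pi\Gamma(T)\Phi-\Pi\Phi\|\leq(e^\kappa-1)\|\Pi\Phi\|.
$$
Since $e^\kappa-1<1$, the vector $\Pi\Gamma(T)\Phi$ is nonzero. Normalizing at most doubles the relative error, and $e^\kappa-1\leq2\kappa$.
\end{proof}

\subsection{From deformations to entropy.}
For a subspace $V\subset\ell^2(I)$, let
$$
r_A(V)=\dim V-\dim(V\cap\Ran Q)-\dim(V\cap\ker Q).
$$
The Slater determinant filling $V$ has Schmidt rank at most $2^{r_A(V)}$. To see this, extend bases of the two intersections to a basis of $V$, split each of the $r_A(V)$ added vectors into its parts on $A$ and $A^c$, and expand the wedge product.

\begin{proposition}\label{p.entropy}
Assume \eqref{A1} with the constant weight, or \eqref{A2} with the torus weight. For every invertible $T$,
\begin{equation}\label{e.entropy}
S_\alpha(A)\leq r_A(T\Ran P)\log2+2\Np(T-1)+2\Np(T^{-1}-1).
\end{equation}
For any $P$ and either weight, the entropy of the power state in Theorem~\ref{t.power} is at most $k$ times the right side.
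\end{proposition}
\begin{proof}
Write $r=r_A(T\Ran P)$, $\kappa_\pm=\Np(T^{\pm1}-1)$ and $\Phi'=\Gamma(T)\Phi$. For a vector $\chi$, let $\sigma(\chi)$ be the sum of the $p$th powers of its Schmidt coefficients. Since $p\leq1$, Rotfel'd's inequality \cite[Chapter IV]{B97} gives $\sigma(\chi+\chi')\leq\sigma(\chi)+\sigma(\chi')$. If $\chi$ has Schmidt rank at most $R$, H\"older's inequality gives $\sigma(\chi)\leq R^{1-\alpha}\|\chi\|^p$.

By \eqref{e.expand},
$$
\Pi\Phi=\sum_Ea_E(T^{-1})\,\Pi M_E\Phi'.
$$
Each $c_u$ or $c_u^\dagger$ is a tensor product of an operator on $A$ and an operator on $A^c$, the first factor being the parity of $A$ when $u\notin A$. The projection $\Pi$ is also such a product. Hence $\Pi M_E\Phi'$ has Schmidt rank at most $2^r$. To bound its norm, we expand once more and use \eqref{e.hop} and \eqref{e.coef}:
$$
\|\Pi M_E\Phi'\|\leq w_E\|\Pi\Phi\|\sum_{E'}|a_{E'}(T)|w_{E'}\leq w_Ee^{\kappa_+/p}\|\Pi\Phi\|.
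$$
It follows that
$$
\sum_i\lambda_i^\alpha=\sigma(\Psi)\leq2^{r(1-\alpha)}e^{\kappa_+}\sum_E\big(|a_E(T^{-1})|w_E\big)^p\leq2^{r(1-\alpha)}e^{\kappa_++\kappa_-}.
$$
This implies \eqref{e.entropy}, since $1-\alpha\geq1/2$.

For the power state, let $\odot$ be the entrywise product in the occupation basis, and let $\|\cdot\|_{2k}$ be the $\ell^{2k}$ norm in that basis. Each $M_E$ is a signed partial permutation of the basis, and so is a contraction for this norm. Since $w\geq1$, we get $\|M_E\Phi'\|_{2k}\leq e^{\kappa_+/p}\|\Phi\|_{2k}$. Now expand
$$
\Phi^{\odot k}=\sum_{E_1,\ldots,E_k}\Big(\prod_{i=1}^ka_{E_i}(T^{-1})\Big)(M_{E_1}\Phi')\odot\cdots\odot(M_{E_k}\Phi').
$$
Each entrywise product has Schmidt rank at most $2^{kr}$. By H\"older's inequality, its norm is at most $e^{k\kappa_+/p}\|\Phi\|_{2k}^k=e^{k\kappa_+/p}\|\Phi^{\odot k}\|$. We conclude as before.
\end{proof}

\section{Area Law for Gapped States}
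Here we prove Theorems~\ref{t.area} and \ref{t.power}, using the torus weight. By Proposition~\ref{p.entropy}, we need a deformation concentrated near $\partial A$ that leaves only $O(|\partial A|)$ orbitals straddling the cut. We do not try to remove all such orbitals, which is why a nonzero Chern number is no obstruction.

We use the normal form of a pair of projections \cite{H69}. The space $\ell^2(I)$ is an orthogonal sum of subspaces of dimension one or two, each invariant under $P$ and $Q$. On those of dimension one, $P$ and $Q$ commute. Each of the others, which we call a {\it block}, has an orthonormal basis in which $Q$ projects onto $(1,0)$ and $P$ projects onto $(\cos\omega,\sin\omega)$, for some $0<\omega<\pi/2$. On a block,
\begin{equation}\label{e.block}
(P-Q)^2=\sin^2\omega,\qquad[P,Q]=\sin\omega\cos\omega\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We also use that
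\begin{equation}\label{e.count}
\#\{x:\text{exactly one of }x,\,x+y\text{ lies in }A\}\leq|y|\,|\partial A|,
\end{equation}
which follows by writing $y$ as a sum of $|y|$ unit steps. The last ingredient is a standard fact about smooth functions of local matrices.

\begin{lemma}\label{l.calc}
Let $Y$ be Hermitian with rapid decay, and let $f\in C_c^\infty(\R)$. For every $s$ there is a constant $C$, depending only on $s,f,d,q$ and the decay constants, such that
$$
|f(bY)_{uv}|\leq C(1+|u-v|/b)^{-s}\qquad\text{for all }b\geq1.
$$
\end{lemma}
\begin{proof}
Fix $v$, and let $\mathcal D$ denote the commutator with multiplication by $|\cdot-v|$. The Schur test gives $\|\mathcal D^sY\|\leq C$ for each integer $s\geq0$. From
$$
\mathcal De^{itY}=i\int_0^te^{it'Y}(\mathcal DY)e^{i(t-t')Y}dt'
$$
and the Leibniz rule, induction gives $\|\mathcal D^se^{itY}\|\leq C(1+|t|)^s$. By Fourier inversion, $\|\mathcal D^sf(bY)\|\leq Cb^s$. The $(u,v)$ entry of this matrix is $|u-v|^sf(bY)_{uv}$.
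\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.area} and \ref{t.power}]
Choose a real $g\in C_c^\infty(\R)$ with
$$
g(y)=-\frac{\arcsin\sqrt y}{\sqrt{y(1-y)}}\ \text{ on }(0,\tfrac14],\qquad
g(y)=\frac{\arcsin\sqrt{1-y}}{\sqrt{y(1-y)}}\ \text{ on }[\tfrac34,1).
$$
This is possible because the two expressions extend analytically across $0$ and $1$, respectively. Put
$$
K=g\big((P-Q)^2\big)[P,Q],\qquad T=e^K.
$$
Then $T$ is the identity outside the blocks. By \eqref{e.block}, it rotates a block by $-\omega$ if $\sin^2\omega\leq1/4$, and by $\pi/2-\omega$ if $\sin^2\omega\geq3/4$. In either case the occupied orbital is moved entirely to one side of the cut. Every other block has $\sin^2\omega\cos^2\omega\geq3/16$, so
$$
r_A(T\Ran P)\leq3\sum_{u,v}|[P,Q]_{uv}|^2.
$$
The entry $[P,Q]_{uv}$ equals $\pm P_{uv}$ if $u$ and $v$ lie on opposite sides of the cut, and vanishes otherwise. Rapid decay and \eqref{e.count} therefore give
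$$
r_A(T\Ran P)\leq C|\partial A|,\qquad\Np([P,Q])\leq C|\partial A|.
$$

Products of matrices with rapid decay have rapid decay. By Lemma~\ref{l.calc}, both $g((P-Q)^2)$ and $K$ thus have rapid decay, uniformly in $A$ and $L$. In particular $\Cp(K)\leq C$, and $\Np(K)\leq C|\partial A|$ by \eqref{e.alg}. Applying \eqref{e.alg} to the exponential series,
$$
\Np(T^{\pm1}-1)\leq\sum_{j\geq1}\frac{\Cp(K)^{j-1}}{(j!)^p}\,\Np(K)\leq C|\partial A|.
$$
Both theorems now follow from Proposition~\ref{p.entropy}.
\end{proof}

\section{Gapless States}
It remains to prove Theorems~\ref{t.gapless} and \ref{t.dirac}. The entries of $P$ now decay too slowly for the previous argument. We will instead split the part of $P$ that crosses the cut into a matrix of low rank and a very small remainder.

\subsection{The general bound.}
In this subsection we use the constant weight. The following lemma rests on Newman's rational approximation of the sign function \cite{N64}.

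\begin{lemma}\label{l.rank}
Assume \eqref{e.h}, and let $0<\gamma,\varepsilon\leq1/2$. The number of singular values of $[P,Q]$ exceeding $\varepsilon$ is at most $Cb(A)\log(1/\gamma)\log(1/\varepsilon)+2\nu(\gamma)$.
\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(1/\gamma)\rceil$, let $M$ be the least integer with $3^{1-M}\leq\varepsilon$, and put
$$
\phi(t)=\prod_{j=0}^J(t+2^{-j})^M,\qquad R(t)=\frac{\phi(t)-\phi(-t)}{\phi(t)+\phi(-t)}.
$$
The denominator is positive on $\R$. For $t\in[\gamma,1]$, all the ratios $|t-2^{-j}|/(t+2^{-j})$ are at most $1$, and one of them is at most $1/3$. Hence $|\phi(-t)/\phi(t)|\leq3^{-M}$, and $|R(t)-\sgn t|\leq\varepsilon$ for $\gamma\leq|t|\leq1$. It follows that
$$
P=\tfrac12(1-R(h))+F+X,\qquad\rank F\leq\nu(\gamma),\quad\|X\|\leq\varepsilon/2.
$$
We have $\rank[h,Q]\leq2qb(A)$. For a polynomial $f$, the Leibniz rule gives $\rank[f(h),Q]\leq(\deg f)\rank[h,Q]$, and the same bound holds for $f(h)^{-1}$ when it exists. Thus $\rank[R(h),Q]\leq4qM(J+1)b(A)$. Since $\rank[F,Q]\leq2\nu(\gamma)$ and $\|[X,Q]\|\leq\varepsilon$, the lemma follows.
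\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gapless}]
Let $\varepsilon=N^{-C_1}$, with $C_1$ large depending on $\alpha$ and $q$. On each block with $\sin\omega\cos\omega\leq\varepsilon$, replace $P$ by the nearer of $Q$ and $1-Q$. This defines a projection $P'$ with $\|P'-P\|\leq2\varepsilon$. The number $r_A(\Ran P')$ is at most the number of remaining blocks, which is bounded by \eqref{e.block} and Lemma~\ref{l.rank}.

The matrix $T=1+P'-P$ maps $\Ran P$ onto $\Ran P'$ and satisfies $\|T^{\pm1}-1\|\leq4\varepsilon$. Hence
$$
\Np(T^{\pm1}-1)\leq(qN)^2\big(4\varepsilon(32N)^{3q}\big)^p\leq1
$$
if $C_1$ is large enough. Proposition~\ref{p.entropy} completes the proof.
\end{proof}

\subsection{Dirac points.}
We work under the assumptions of Theorem~\ref{t.dirac}, with the torus weight. The logarithms above came from demanding the same precision at every energy scale. We now ask, at energy $2^{-j}$, only for precision polynomial in $2^{-j}$.

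By \eqref{e.dos}, every eigenvalue of $h$ has modulus at least $c/L$. The matrix $U=\sgn h$ is therefore unitary, and it exchanges $\ell^2(I_+)$ and $\ell^2(I_-)$. For a matrix $X$, let $X^\times$ retain only the entries $(u,v)\in I_-\times I_+$ with $u$ and $v$ on opposite sides of the cut. Note that $\rank X^\times\leq2\rank X$.

\begin{lemma}\label{l.dirac}
Let $A$ be a rectangle with $\partial A\neq\varnothing$, and let $0<\eta\leq1/4$. Then $U=F+X$, where
$$
\rank F\leq C(|\partial A|+L^{2\eta}),\qquad\Np(X^\times)\leq C|\partial A|.
$$
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $f(t)=\sgn(t)(\chi(t)-\chi(2t))$ and $U_j=f(2^jh)$. Then $U=\sum_{j=0}^JU_j$ for some $J$ with $2^J\leq CL$.

Fix $j$ and let $\ell=\lceil2^{j(1+\eta)}\rceil$. If $|u-v|>\ell$, then $2^{-j}|u-v|\geq|u-v|^{\eta/(1+\eta)}$. So Lemma~\ref{l.calc} gives, for every $s$,
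\begin{equation}\label{e.far}
|(U_j)_{uv}|\leq C_s|u-v|^{-s}\qquad\text{if }|u-v|>\ell.
\end{equation}
Cut each coordinate circle into intervals of length $\ell$ and at most one shorter interval. This partitions $\Lambda$ into boxes $B$. Let $B'$ be the set of sites within distance $\ell$ of $B$, and call $B$ a {\it boundary box} if $B'$ meets both $A$ and $A^c$. Since $A$ is a rectangle, there are at most $C(1+|\partial A|/\ell)$ boundary boxes. Write
$$
U_j=X_j+\sum_{B\text{ boundary}}Y_B,\qquad Y_B=\1_{B'}U_j\1_B.
$$
Every nonzero entry of $X_j^\times$ is an entry of $U_j$ with $|u-v|>\ell$. By \eqref{e.far} and \eqref{e.count},
\begin{equation}\label{e.Xj}
\Np(X_j^\times)\leq C2^{-j}|\partial A|.
\end{equation}

Next we show that $Y_B$ has nearly low rank. Let $\Theta=\1_{[-2^{1-j},2^{1-j}]}(h)$ and $H=\1_{B'}\Theta\1_{B'}$. Since $\Theta U_j=U_j$,
$$
(1-H)Y_B=\1_{B'}\Theta(1-\1_{B'})U_j\1_B,
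$$
and by \eqref{e.far} this has norm at most $C_s\ell^{-s}$ for every $s$. Put $F_B=\1_{[1/2,1]}(H)Y_B$ and $X_B=Y_B-F_B$. Then $\|X_B\|\leq2\|(1-H)Y_B\|$, and \eqref{e.dos} gives
$$
\rank F_B\leq2\Tr H\leq C\ell^24^{-j}\leq C4^{j\eta}.
$$
The matrix $X_B$ is supported in $B'\times B$. It has at most $C\ell^4$ nonzero entries, each of weight at most $C\ell^{6q}$. Taking $s$ large, we get $\Np(X_B^\times)\leq C2^{-j}$.

Let $F$ be the sum of the $F_B$ over all $j$ and all boundary boxes, and let $X=U-F$. Then
$$
\rank F\leq C\sum_{j=0}^J(1+2^{-j}|\partial A|)4^{j\eta}\leq C(L^{2\eta}+|\partial A|).
$$
Summing \eqref{e.Xj} and the bounds on the $X_B$ gives $\Np(X^\times)\leq C|\partial A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dirac}]
We may assume $\partial A\neq\varnothing$ and $\eta\leq1/2$. Apply Lemma~\ref{l.dirac} with $\eta/2$, and set $T=1+X^\times$. Since $(X^\times)^2=0$, we have $T^{-1}=1-X^\times$, and so $\Np(T^{\pm1}-1)\leq C|\partial A|$.

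The range of $P$ is the graph $\{f-Uf:f\in\ell^2(I_+)\}$. For such $f$ we have $X^\times Uf=0$, and hence
$$
T(f-Uf)=f-(U-U^\times)f-F^\times f.
$$
If $f$ is supported on one side of the cut and $F^\times f=0$, this vector is supported on the same side. Therefore
$$
r_A(T\Ran P)\leq2\rank F^\times\leq C(|\partial A|+L^\eta),
$$
and the theorem follows from Proposition~\ref{p.entropy}.
\end{proof}

\end{document}
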